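\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}

\title{Sharp Constants for Rainbow Sets and Unbalanced Multijoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

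\begin{abstract}
Chao and Yu proved that a simple graph with $R$ red, $G$ green and $B$ blue edges has at most $\sqrt{2RGB}$ rainbow triangles. We prove the same bound for hypergraphs of every uniformity, even if edges may carry several colors. This answers one of their questions. We then disprove the conjecture of Yu and Zhao that the bound extends to multijoints of arbitrary lines, and we find the correct constant when the three families of lines are not all of comparable size: families of sizes $L_1\le L_2\le L_3$ in $\RR^3$ form at most $2\sqrt{L_1L_2L_3}+O(L_1^{3/2})$ multijoints, and the constant $2$ is optimal. We also show that the best constant for rainbow simplices with $d$ colors is $d^{(1-o(1))d}$.
\end{abstract}

\maketitle

\section{Introduction}

The problems in this paper come from incidence geometry. Let $\cL_1,\cL_2,\cL_3$ be sets of lines in $\RR^3$ or $\CC^3$, of sizes $L_1,L_2,L_3$. A \emph{multijoint} is a point lying on three non-coplanar lines, one from each set, and we write $J$ for the number of multijoints. When the three sets coincide, bounding $J$ is the joints problem. Its order of magnitude was found by Guth and Katz \cite{GK10}, and sharp bounds were proved in \cite{YZ23,CY23}. For three arbitrary sets, Iliopoulou \cite{Ili15} and Zhang \cite{Zha20} proved that $J=O(\sqrt{L_1L_2L_3})$. The best known constant is due to Yu and Zhao \cite[Theorem 3.2]{YZ23}, who showed that $J^2\le 6L_1L_2L_3$ and conjectured \cite[Conjecture 3.3]{YZ23} that
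\begin{equation}\label{eq:YZ}
J^2\le 2L_1L_2L_3.
\end{equation}

The conjecture was suggested by \emph{generically induced} configurations, whose lines are pairwise intersections of planes in general position. Such a configuration is an edge-colored graph on the set of planes, and its multijoints are the rainbow triangles. A balanced blow-up of a properly $3$-edge-colored $K_4$ gives equality in \eqref{eq:YZ}. Chao and Yu \cite[Theorem 1.1]{CY24} used entropy to prove \eqref{eq:YZ} for graphs in which each edge has one color. Other proofs were later given by the same authors \cite{CY24b} and by Balogh, Bradshaw, Garcia and Lidick\'y \cite{BBGL25}, who also determined the extremal graphs.

Projecting generically induced configurations from higher dimensions gives a larger class of configurations, described by hypergraphs \cite{CY23}. Chao and Yu \cite[Question 5.3]{CY24} asked for the best constant in this class. They noted that it is at most $6$ and suggested that it might still be $2$. Our first result confirms this. It also allows several colors on one edge, as in the graph problem originally posed in \cite[Section 3]{YZ23}.

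\begin{theorem}\label{thm:rainbow}
Let $k\ge2$, and let $\cR,\cG,\cB$ be families of $k$-sets, not necessarily disjoint, of sizes $R,G,B$. Call a $(k+1)$-set \emph{rainbow} if it contains three distinct $k$-sets belonging to $\cR$, $\cG$ and $\cB$, respectively. Then the number $T$ of rainbow sets satisfies $T^2\le 2RGB$.
\end{theorem}

The bound is attained for every $k$: add the same $k-2$ new vertices to all edges of the blown-up $K_4$.

The remaining step toward \eqref{eq:YZ} would be to pass to arbitrary lines, which is described as open in \cite{BBGL25}. We show that the conjecture is false, even asymptotically and for sets of equal size.

\begin{theorem}\label{thm:lower}
There are configurations of three pairwise disjoint sets of lines in $\RR^3$ with the following parameters.
\begin{enumerate}
\item[(a)] For any fixed $n\ge2$: $L_1=n(n-1)$, $L_2=L_3\to\infty$, and $J^2\ge\left(4-\frac4n-o(1)\right)L_1L_2L_3$.
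\item[(b)] $L_1=L_2=L_3\to\infty$, and $J^2\ge\left(\frac{64}{27}-o(1)\right)L_1L_2L_3$.
\end{enumerate}
\end{theorem}

We also prove an upper bound that matches part (a).

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that any three sets of lines in $\CC^3$ of sizes $L_1\le L_2\le L_3$ satisfy
\[
J\le\sqrt{2L_1L_2(L_2+L_3)}+CL_1^{3/2}\le 2\sqrt{L_1L_2L_3}+CL_1^{3/2}.
\]
\end{theorem}

The theorem applies to real lines by complexification. In particular, $J^2\le(4+o(1))L_1L_2L_3$ whenever $L_3/L_1\to\infty$, and Theorem~\ref{thm:lower}(a) shows that $4$ is the optimal constant in this range. We do not determine the optimal constant when all three sizes are comparable.

Finally, we consider more colors. Color each edge of a simple $(d-1)$-uniform hypergraph with one of $d$ colors. Let $C_i$ be the number of edges of color $i$, and let $T$ be the number of $d$-sets containing an edge of every color. Following \cite[Section 3.2]{CY24}, let $\kappa_d$ be the supremum of $T^{d-1}/(C_1\cdots C_d)$. It is shown there that $2^{d-1}/d\le\kappa_d\le d!$. We prove that the upper bound is correct on the logarithmic scale.

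\begin{theorem}\label{thm:kappa}
As $d\to\infty$, we have $\kappa_d=d^{(1-o(1))d}$.
\end{theorem}

Section~\ref{sec:prelim} collects the known results that we use. Theorems~\ref{thm:rainbow} and~\ref{thm:kappa} are proved in Section~\ref{sec:rainbow}, and Theorems~\ref{thm:lower} and~\ref{thm:upper} in Section~\ref{sec:multi}. In Section~\ref{sec:other} we settle a further question from \cite{CY24} and discuss what remains open. Appendix~\ref{app} contains a counterexample to \eqref{eq:YZ} with only $18$ lines.

\section{Preliminaries}\label{sec:prelim}

Theorems~\ref{thm:rainbow} and~\ref{thm:lower} do not depend on this section. For Theorem~\ref{thm:upper}, we need two facts about lines on surfaces.

\begin{proposition}[{Koll\'ar \cite[Corollary 21 and Proposition 55]{Kol15}}]\label{prop:surfaces}
Let $\sigma\subset\CC\mathbb P^3$ be an irreducible surface of degree $D$.
\begin{enumerate}
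\item[(i)] If $\sigma$ is not ruled, then at most $66D^3$ points lie on two or more lines of $\sigma$.
\item[(ii)] If $\sigma$ is ruled and is neither a plane nor a smooth quadric, then one can designate at most two lines of $\sigma$ as \emph{special} so that each non-special line of $\sigma$ has at most $D$ points lying on another line of $\sigma$.
\end{enumerate}
\end{proposition}

If $\sigma$ is a cone, (ii) holds because all its lines pass through the vertex. Otherwise the cited proposition says that a non-special line meets at most $D-2$ other non-special lines, which gives (ii).

We also use the multijoints theorem with multiplicities. The value of its constant only affects our error term.

\begin{theorem}[{Zhang \cite{Zha20}; see also \cite[Theorem 1.8]{TYZ22}}]\label{thm:zhang}
Given three multisets of lines in $\CC^3$ of sizes $N_1,N_2,N_3$, let $M(p)$ be the number of non-coplanar triples of lines through $p$, one from each multiset. Then $\sum_p M(p)^{1/2}\le C_0\sqrt{N_1N_2N_3}$ for an absolute constant $C_0$.
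\end{theorem}

For Theorem~\ref{thm:kappa}, we need the following case of the existence of large sets of designs.

\begin{theorem}[Keevash \cite{Kee18}]\label{thm:keevash}
Let $j\ge2$, and let $v$ be sufficiently large in terms of $j$. Suppose that $j-i$ divides $\binom{v-i}{j-1-i}$ for all $0\le i\le j-1$. Then the $j$-subsets of $[v]$ can be colored with $v-j+1$ colors so that every $(j-1)$-subset lies in exactly one $j$-set of each color.
\end{theorem}

\section{Rainbow sets}\label{sec:rainbow}

We first treat three colors in arbitrary uniformity and then turn to $d$ colors. We abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$.

\subsection{Proof of Theorem~\ref{thm:rainbow}}

We start from the strategy of the counting proof in \cite{BBGL25}: apply Cauchy--Schwarz over the red edges, and charge two rainbow sets with a common red edge to a green edge of the first and a blue edge of the second. In a simple graph, it is enough to consider two triangles that are colored in the same way relative to their red edge, and the charging is then injective.

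In a hypergraph there are many possible color patterns around a red edge, so we cannot afford to discard pairs with different patterns. We instead give every charge a weight. The weights are chosen so that two competing charges always have the same total, while the charges made by one red edge sum to a main term plus a square.

\begin{proof}[Proof of Theorem~\ref{thm:rainbow}]
For each rainbow set, fix three distinct $k$-subsets as in the definition, and call the one chosen from $\cR$ its \emph{base}. For $e\in\cR$, let $Z_e$ be the set of $z\notin e$ such that $e+z$ is rainbow with base $e$. Thus $T=\sum_e|Z_e|$. For any $k$-set $f$, put
\[
\chi(f)=\mathbf 1_{\cG}(f)-\mathbf 1_{\cB}(f)\in\{-1,0,1\}.
\]

A \emph{link on $e$} is a tuple $(e,z,z',x,y)$, where $z,z'\in Z_e$ may be equal and $x,y\in e$ are distinct, such that
\[
g=e+z-y\in\cG\qquad\text{and}\qquad b=e+z'-x\in\cB.
\]
We call $(g,b)$ the \emph{ends} of the link, and we define its \emph{weight} to be
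\[
2+\chi(e+z'-y)-\chi(e+z-x)\in[0,4].
\]

\begin{claim}\label{claim:ends}
The links with given ends $(g,b)$ have total weight at most $4$.
\end{claim}

\begin{proof}
We have $|g\setminus b|=1$ if $z=z'$, and $|g\setminus b|=2$ otherwise. So only one of these cases occurs for the given ends.

If $z=z'$, then $g\setminus b=\{x\}$, $b\setminus g=\{y\}$, and $e$ is the base of $g\cup b=e+z$. The link is therefore unique.

If $z\ne z'$, put $K=g\cap b$. Then
\[
g=K+x+z,\qquad b=K+y+z',\qquad e=K+x+y,
\]
and the weight is $2+\chi(K+x+z')-\chi(K+y+z)$. The set $e$ is the base of both $g+y$ and $b+x$. Hence, once the ends are given, either one of $x$ and $y$ determines the whole link. A second link with the same ends must therefore differ in both $x$ and $y$, so it is obtained by exchanging $x$ with $z$ and $y$ with $z'$. This exchanges the two values of $\chi$ in the weight. Thus there are at most two links, and if there are two, their weights sum to $4$.
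\end{proof}

\begin{claim}\label{claim:base}
The links on a given $e\in\cR$ have total weight at least $2|Z_e|^2$.
\end{claim}

\begin{proof}
For $z\in Z_e$, define
\[
G_z=\{y\in e: e+z-y\in\cG\},\qquad B_z=\{x\in e: e+z-x\in\cB\},
\]
and let $\chi_z=\mathbf 1_{G_z}-\mathbf 1_{B_z}\in\RR^e$. By the choice of the base, $G_z$ and $B_z$ are nonempty and $|G_z\cup B_z|\ge2$. Set $\varepsilon_z=1$ if one of these two sets is a singleton contained in the other, and $\varepsilon_z=0$ otherwise. In the first case the other set has at least two elements, so in all cases
\begin{equation}\label{eq:two}
|G_z|+|B_z|-\varepsilon_z\ge2.
\end{equation}

The weight of a link is $(1+\chi_{z'}(y))+(1-\chi_z(x))$. We sum the two parts separately and exchange the names of $z$ and $z'$ in the second. The total weight on $e$ is then
\[
W_e=\sum_{z,z'\in Z_e}\left(\sum_{y\in G_z}\bigl(1+\chi_{z'}(y)\bigr)|B_{z'}-y|+\sum_{x\in B_z}\bigl(1-\chi_{z'}(x)\bigr)|G_{z'}-x|\right).
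\]
Fix $z,z'$, and replace each of the factors $|B_{z'}-y|$ and $|G_{z'}-x|$ by $1$. A term increases only if $B_{z'}=\{y\}\subseteq G_{z'}$ or $G_{z'}=\{x\}\subseteq B_{z'}$, respectively, and it then increases by $1$. There are at most $\varepsilon_{z'}$ such terms. Consequently,
\begin{align*}
W_e&\ge\sum_{z,z'\in Z_e}\bigl(|G_z|+|B_z|+\langle\chi_z,\chi_{z'}\rangle-\varepsilon_{z'}\bigr)\\
&=|Z_e|\sum_{z\in Z_e}\bigl(|G_z|+|B_z|-\varepsilon_z\bigr)+\Bigl\|\sum_{z\in Z_e}\chi_z\Bigr\|^2.
\end{align*}
The claim follows from \eqref{eq:two}.
\end{proof}

The two claims give $2\sum_e|Z_e|^2\le4GB$. By Cauchy--Schwarz, $T^2\le R\sum_e|Z_e|^2\le2RGB$.
\end{proof}

\subsection{More colors}

After taking complements, a construction for $\kappa_d$ is a family of $s$-sets together with a coloring of $(s+1)$-sets in which every member of the family has exactly one extension of each color. The construction in \cite{CY24} uses a $1$-factorization, which is the case $s=1$. Theorem~\ref{thm:keevash} handles any fixed $s$, but we need $s=d^{1-o(1)}$. We reach this by combining many designs of bounded size through a sum coloring, in the spirit of Graham and Sloane \cite{GS80}.

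\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
Since $\kappa_d\le d!$, only the lower bound is needed. Fix an integer $t\ge2$ and a prime $q$ that is sufficiently large in terms of $t$. Implicit constants may depend on $t$ and $q$, and we take $d$ large.

For $0\le j\le t$, let $\cP_j$ be the family of $j$-subsets of $[q+j-1]$. For $1\le r\le t$, the identity $q\binom{q+r-1}{r-1}=r\binom{q+r-1}{r}$ shows that $r$ divides $\binom{q+r-1}{r-1}$. Thus Theorem~\ref{thm:keevash} applies with $v=q+j-1$ for $2\le j\le t$, and its conclusion is trivial for $j=1$. We obtain a map $\varphi\colon\cP_0\cup\dots\cup\cP_t\to\ZZ_q$ with the following property: for $j<t$, each member of $\cP_j$ has exactly $q$ supersets in $\cP_{j+1}$, and $\varphi$ takes every value once on them.

Put
\[
m=\lfloor d/(q+t^2)\rfloor,\qquad s=\lfloor m^{1-1/t}\rfloor,\qquad V=\ZZ_m\times[q+t-1].
\]
The \emph{rows} of $A\subseteq V$ are the sets $A_i=\{x:(i,x)\in A\}$. Call $A$ \emph{admissible} if every row lies in $\cP_0\cup\dots\cup\cP_t$, and \emph{light} if every row lies in $\cP_0\cup\dots\cup\cP_{t-1}$. Let $N_r$ be the number of light $r$-sets, and let $\cT$ be the family of light $s$-sets. An \emph{extension} is a set $A+x$ with $A\in\cT$ and $x\in V\setminus A$.

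We first color the extensions. Identify $mq$ of the $d$ colors with $\ZZ_m\times\ZZ_q$, and call these the \emph{main} colors. Give an admissible extension $A'$ the color
\[
\Bigl(\sum_{i\in\ZZ_m} i|A'_i|,\ \sum_{i\in\ZZ_m}\varphi(A'_i)\Bigr).
\]
Each $A\in\cT$ has exactly one admissible extension of each main color, since the first coordinate determines the row to be enlarged and the second determines the new element. In addition, $A$ has at most $m(t-1)$ inadmissible extensions. An inadmissible extension contains at most $t$ members of $\cT$, because an element must be removed from its offending row. Since $d-mq>t\cdot m(t-1)$, we can greedily color the inadmissible extensions with the remaining colors so that the extensions of each $A\in\cT$ all have different colors.

Now take a set $W$ of $d-|V|+s$ new vertices. For $A\in\cT$, let $\Delta_A=(V\setminus A)\cup W$, a set of size $d$. The edges of our hypergraph are the $(d-1)$-subsets of these sets. An edge $(V\setminus A')\cup W$ receives the color of the extension $A'$. The edges $\Delta_A-w$ with $w\in W$ lie in no other set of the form $\Delta_{\tilde A}$, so we may give them the $|W|$ colors still missing from $\Delta_A$. None of these is a main color. Now every $\Delta_A$ contains exactly one edge of each color. In particular, each color class has at most $N_s$ edges.

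Let $M$ be the total number of edges with main colors. An admissible extension is either light or has exactly one row of size $t$, so
\[
M\le N_{s+1}+m|\cP_t|N_{s+1-t}.
\]
The number $N_r$ is the coefficient of $x^r$ in $P(x)^m$, where $P(x)=\sum_{j<t}|\cP_j|x^j$. Since $(j+1)|\cP_{j+1}|=(q+j)|\cP_j|$, we have $P'\le(q+t)P$ coefficientwise. Differentiating $P^m$ gives $(s+1)N_{s+1}\le m(q+t)N_s$. For $r<s$, a light $r$-set has at least $m/2$ empty rows, so double counting gives $(m/2)N_r\le sN_{r+1}$. Therefore
\[
M=O\left(\frac ms+m\Bigl(\frac sm\Bigr)^{t-1}\right)N_s=O(m^{1/t})N_s.
\]
Applying the AM--GM inequality to the main colors, and using $N_s\le2^{|V|}\le2^d$, we get
\[
\kappa_d\ge\frac{N_s^{d-1}}{(M/(mq))^{mq}N_s^{d-mq}}\ge2^{-d}\left(\frac{mqN_s}{M}\right)^{mq}.
\]
Hence $\log\kappa_d\ge\frac{q}{q+t^2}\left(1-\frac1t\right)d\log d-O(d)$. The coefficient of $d\log d$ can be made arbitrarily close to $1$ by choosing $t$ and then $q$ large.
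\end{proof}

\section{Multijoints}\label{sec:multi}

In this section we give the two constructions and then prove the upper bound. We call the lines of $\cL_1,\cL_2,\cL_3$ red, green and blue, respectively.

\subsection{Constructions}

Two planes share at most one line, while two ruled quadrics can share two lines of the same ruling. In the first construction we take $n$ quadrics, every two of which share two red lines. The green and blue lines come from the opposite rulings. For generic parameters, the intersections among these lines form a bipartite graph, so we can color them without losing any joints.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $a_1,\dots,a_n$ be positive real numbers that are algebraically independent over $\QQ$. For $i<j$, put
\[
x_{ij}=\sqrt{a_i+a_j},\qquad\delta_{ij}=(a_i-a_j)x_{ij}.
\]
The elements $a_i+a_j$ are pairwise non-associate primes of $\QQ[a_1,\dots,a_n]$, so their square roots are linearly independent over $\QQ(a_1,\dots,a_n)$. In particular, the $\delta_{ij}$ are linearly independent over $\QQ$.

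The red lines are
\[
r_{ij}^{\pm}=\{(x,y,z):x=\pm x_{ij},\ z+xy=a_ia_j\}\qquad(i<j).
\]
There are $n(n-1)$ of them, and they are pairwise disjoint. For $i\in[n]$ and $t\in\RR$, consider the line
\[
\ell(i,t)=\{(x,\ a_ix+t,\ -a_i^2-tx):x\in\RR\}.
\]
Different pairs $(i,t)$ give different lines, and $\ell(i,t)$ lies on the quadric $z+xy=a_ix^2-a_i^2$.

Let $x=\pm x_{ij}$. Then $a_ix^2-a_i^2=a_jx^2-a_j^2=a_ia_j$. So $\ell(i,t)$ and $\ell(j,t')$ both meet $r_{ij}^\pm$, at the points with $y=a_ix+t$ and $y=a_jx+t'$. These points coincide when $t'=t\pm\delta_{ij}$. In that case the three lines have directions
\[
(0,1,-x),\qquad(1,a_i,-t),\qquad(1,a_j,-t').
\]
The last two differ by $(a_i-a_j)(0,1,x)$. As $x\ne0$, the three directions are linearly independent.

Let $h=\binom n2$, and let $N$ be even. For $v=(v_{ij})_{i<j}\in[N]^h$, put $t(v)=\sum_{i<j}v_{ij}\delta_{ij}$. These numbers are distinct. Take all the lines $\ell(i,t(v))$ with $i\in[n]$ and $v\in[N]^h$. Color such a line green if the sum of the coordinates of $v$ is even, and blue otherwise. Then $L_2=L_3=nN^h/2$.

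Changing $v_{ij}$ by $\pm1$ changes $t(v)$ by $\pm\delta_{ij}$ and switches the color. Each red line therefore contains at least $(N-1)N^{h-1}$ multijoints, and
\[
\frac{J^2}{L_1L_2L_3}\ge\frac{n(n-1)(N-1)^2N^{2h-2}}{n^2N^{2h}/4}=4\left(1-\frac1n\right)\left(1-\frac1N\right)^2.
\]
Letting $N\to\infty$ completes the proof.
\end{proof}

\begin{remark}
Alternatively, partition $[n]$ into nonempty sets $I$ and $I'$, color $\ell(i,t(v))$ according to the part containing $i$, and keep only the red lines indexed by pairs that meet both parts. This gives $L_3/L_2=|I'|/|I|$ and $J^2\ge(2-o(1))L_1L_2L_3$. So the first bound in Theorem~\ref{thm:upper} is also asymptotically optimal in the range $L_3/L_2\to\infty$.
\end{remark}

The construction above needs far more green and blue lines than red ones. To balance the sizes, we use quadrics that are all tangent to a common family of vertical planes. Each plane meets each quadric in one green and one blue line. Red lines come both from pairs of planes and from pairs of quadrics.

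\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
For $s\in\RR$, let $\pi_s$ be the vertical plane $y=sx-s^2$. For $s\ne u$, the line $\pi_s\cap\pi_u$ is the vertical line over $(s+u,su)$, and it determines the pair $\{s,u\}$. Given a polynomial $F(s,u)$ of degree at most one in each variable, put $F^*(s,u)=F(u,s)$ and
\[
\ell(F,s)=\{(s+u,\ su,\ F(s,u)):u\in\RR\}.
\]
This is a non-vertical line in $\pi_s$. For $s\ne u$,
\begin{equation}\label{eq:meet}
\ell(F,s)\text{ and }\ell(F^*,u)\text{ meet at }(s+u,\ su,\ F(s,u)).
\end{equation}

Choose disjoint sets $S,A,B\subset\RR$ of sizes $8m,3m,3m$ whose union is algebraically independent over $\QQ$. For $a\in A$ and $b\in B$, let
\[
F_a(s,u)=(s-a)(u-a)+(s-u),\qquad H_b(s,u)=b^2-(b-1)(s-u).
\]
These polynomials satisfy
\begin{equation}\label{eq:factor}
F_a(s,u)-H_b(s,u)=(s-a-b)(u-a+b).
\end{equation}
Let $\cF=\{F_a:a\in A\}\cup\{H_b^*:b\in B\}$ and $\cF^*=\{F^*:F\in\cF\}$. For each $s\in S$, color $\ell(F,s)$ green if $F\in\cF$ and blue if $F\in\cF^*$. The $12m$ polynomials listed in $\cF$ and $\cF^*$ are distinct and have coefficients in $\QQ(A\cup B)$. They therefore take distinct values at $(s,u)$ whenever $s,u\in S$ are distinct. In particular, all the lines just chosen are distinct, and $L_2=L_3=48m^2$.

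The red lines are of two kinds. First, take the $\binom{8m}{2}$ vertical lines $\pi_s\cap\pi_u$ with distinct $s,u\in S$. By \eqref{eq:meet}, each contains $12m$ points at which a green line and a blue line meet. The directions there have the form $(0,0,1)$, $(1,s,*)$ and $(1,u,*)$, so these points are multijoints.

Second, \eqref{eq:factor} shows that for all $a\in A$ and $b\in B$,
\[
\ell(F_a,a+b)=\ell(H_b,a+b)\qquad\text{and}\qquad\ell(F_a^*,a-b)=\ell(H_b^*,a-b).
\]
The $18m^2$ numbers $a\pm b$ are distinct and lie outside $S$. Hence these are $18m^2$ distinct lines, each transversal to every $\pi_s$ with $s\in S$. By \eqref{eq:meet}, the first line crosses $\pi_s$ at a point of both the blue line $\ell(F_a^*,s)$ and the green line $\ell(H_b^*,s)$. The second crosses $\pi_s$ at a point of both the green line $\ell(F_a,s)$ and the blue line $\ell(H_b,s)$. In each case the green and blue lines span $\pi_s$, so the point is a multijoint. Its first two coordinates determine $\{s,a\pm b\}$, so these multijoints differ from each other and from the earlier ones.

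Color $16m^2$ lines of the second kind red, and add $4m$ arbitrary new red lines to reach $L_1=48m^2$. Then
\[
J\ge12m\binom{8m}{2}+8m\cdot16m^2=512m^3-48m^2.
\]
Since $512^2/48^3=64/27$, the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

For every multijoint $p$, fix non-coplanar lines $\ell_i(p)\in\cL_i$ through $p$, for $i=1,2,3$. For a set $X$ of multijoints and $e\in\cL_1$, put
\[
t_X(e)=|\{p\in X:\ell_1(p)=e\}|,\qquad E(X)=\sum_{e\in\cL_1}t_X(e)^2,
\]
and let $Q=2L_2(L_2+L_3)$. We have $|X|^2\le L_1E(X)$, so our aim is to reach $E(X)\le Q$ after discarding few multijoints.

We take a polynomial that vanishes along each red line $e$ to order roughly proportional to $t_X(e)$. Green lines outside its zero set contribute little to $E(X)$. The other green lines are sorted by irreducible component, as in \cite{GK15,Kol15}, and only planes and smooth quadrics turn out to matter. On such a surface, one of the three lines through each multijoint must leave the surface, and this gives the sharp constant.

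\begin{lemma}\label{lem:prune}
Every set $X$ of multijoints has a subset $Y$ such that
\[
|X\setminus Y|=O(L_1^{3/2})\qquad\text{and}\qquad E(Y)\le\max\{Q,\ 0.9E(X)\},
\]
where the implicit constant is absolute.
\end{lemma}

\begin{proof}
Write $E=E(X)$. We may assume that $E>Q$, since otherwise $Y=X$ works. Set
\[
\lambda=100\sqrt{L_1/E},\qquad\mu_e=\lceil\lambda t_X(e)\rceil,\qquad D=\lfloor180\sqrt{L_1}\rfloor.
\]
The triangle inequality gives $\bigl(\sum_e(\mu_e+1)^2\bigr)^{1/2}\le\lambda\sqrt E+2\sqrt{L_1}=102\sqrt{L_1}$. For polynomials of degree at most $D$, vanishing to order at least $\mu$ at every point of a line imposes at most $(D+1)\binom{\mu+1}{2}$ linear conditions, as one sees by taking the line to be a coordinate axis. Moreover,
\[
(D+1)\sum_e\binom{\mu_e+1}{2}\le5202(D+1)L_1<5400(D+1)L_1<\binom{D+3}{3}.
\]
So some nonzero polynomial $f$ of degree at most $D$ vanishes to order at least $\mu_e$ along every $e\in\cL_1$. Let $Z$ be its zero set. We identify lines and surfaces with their projective closures.

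For each green line $\ell\subseteq Z$, choose an irreducible component $\sigma_\ell$ of $Z$ containing $\ell$. Form $Y$ by discarding each $p\in X$ for which $\ell=\ell_2(p)$ lies in $Z$ and one of the following holds:
\begin{enumerate}
\item $\ell_1(p)$ is not contained in $\sigma_\ell$;
\item $\sigma_\ell$ is as in Proposition~\ref{prop:surfaces}(ii), and $\ell_1(p)$ is a non-special line of $\sigma_\ell$;
\item $\sigma_\ell$ is not ruled and contains $\ell_1(p)$.
\end{enumerate}
For a fixed red line and a fixed component $\sigma$, the first two rules discard at most $\deg\sigma$ points, by B\'ezout's theorem and Proposition~\ref{prop:surfaces}(ii). By Proposition~\ref{prop:surfaces}(i), the third rule discards at most $66(\deg\sigma)^3$ points for each $\sigma$. The degrees of the components sum to at most $D$, so
\[
|X\setminus Y|\le L_1D+66D^3=O(L_1^{3/2}).
\]

To bound $E(Y)$, write
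\[
E(Y)=\sum_{\ell\in\cL_2}\tau(\ell),\qquad\text{where}\qquad\tau(\ell)=\sum_{p\in Y:\ \ell_2(p)=\ell}t_Y(\ell_1(p)).
\]
The red lines appearing in $\tau(\ell)$ are distinct, because they differ from $\ell$ and meet it at different points. If $\tau(\ell)>0$, then one of three cases occurs.

\emph{Case 1: $\ell\not\subseteq Z$.} The restriction of $f$ to $\ell$ is nonzero, and it vanishes to order at least $\mu_{\ell_1(p)}\ge\lambda t_Y(\ell_1(p))$ at each point $p$ in the sum. Hence $\tau(\ell)\le D/\lambda\le1.8\sqrt E$.

\emph{Case 2: $\sigma_\ell$ is as in Proposition~\ref{prop:surfaces}(ii).} Every red line in the sum is special, so there are at most two terms. By Cauchy--Schwarz, $\tau(\ell)\le\sqrt{2E}\le1.8\sqrt E$.

\emph{Case 3: $\sigma_\ell$ is a plane or a smooth quadric.} Every red line in the sum lies in $\sigma_\ell$. So $\tau(\ell)$ is at most the number of multijoints $p'$ with $\ell_1(p')\subseteq\sigma_\ell$. For each such $p'$, one of $\ell_2(p')$ and $\ell_3(p')$ is not contained in $\sigma_\ell$, as otherwise all three lines would lie in the tangent plane at $p'$. A line not contained in $\sigma_\ell$ meets it in at most two points. Hence $\tau(\ell)\le2(L_2+L_3)$.

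Summing over the green lines gives $E(Y)\le\max\{Q,\,1.8L_2\sqrt E\}$. Since $L_2\le L_3$, we have $4L_2^2\le Q<E$, and thus $1.8L_2\sqrt E\le0.9E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $X$ be the set of all multijoints. Apply Theorem~\ref{thm:zhang} with each red line $e$ repeated $t_X(e)^2$ times and each green or blue line taken once. This gives
\[
E(X)=\sum_{p\in X}t_X(\ell_1(p))\le\sum_pM(p)^{1/2}\le C_0\sqrt{E(X)L_2L_3},
\]
so $E(X)\le C_0^2Q$. A bounded number of applications of Lemma~\ref{lem:prune} therefore produces a set $Y\subseteq X$ with $E(Y)\le Q$ and $|X\setminus Y|=O(L_1^{3/2})$. By Cauchy--Schwarz,
\[
J\le\sqrt{L_1Q}+O(L_1^{3/2}).
\]
This is the first inequality of the theorem, and the second follows from $L_2\le L_3$.
\end{proof}

\section{Related problems}\label{sec:other}

Fixing a base for each counted set, as in Section~\ref{sec:rainbow}, also answers the mixed-uniformity problem in \cite[Question 5.2]{CY24}. The best constant for the following inequality was shown there to lie between $3/2$ and $3$.

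\begin{proposition}
Consider a hypergraph with $N_2$ edges of size $2$ and $N_3$ edges of size $3$. Let $T$ be the number of $4$-sets $\Delta$ containing an edge $\{u,v\}$ such that $\Delta-u$ and $\Delta-v$ are also edges. Then $T^2\le\frac32N_2N_3^2$.
\end{proposition}

\begin{proof}
Fix one such edge $\{u,v\}$ as the base of each counted set, and let $t_e$ be the number of sets with base $e$. There are $2\sum_et_e^2$ tuples $(\Delta,\Delta',u,v)$ in which both $\Delta$ and $\Delta'$ have base $\{u,v\}$. Map each tuple to $(\Delta-v,\Delta'-u,v)$. The image determines $\Delta$, then $u$, and then $\Delta'$, so the map is injective. Since $v\in\Delta'-u$, there are at most $3N_3^2$ images. Hence $T^2\le N_2\sum_et_e^2\le\frac32N_2N_3^2$.
\end{proof}

The main problem left open is whether the error term in Theorem~\ref{thm:upper} is needed.

\begin{question}
Does $J^2\le4L_1L_2L_3$ hold for all sets of lines in $\RR^3$?
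\end{question}

By Theorem~\ref{thm:lower} and \cite{YZ23}, the supremum of $J^2/(L_1L_2L_3)$ over all configurations lies between $4$ and $6$. For $L_1=L_2=L_3\to\infty$, we only know that the optimal asymptotic constant lies between $64/27$ and $6$. For rainbow simplices, it would be interesting to decide whether $\kappa_d\ge c^d\,d!$ for some constant $c>0$.

\appendix
\section{A small configuration with many multijoints}\label{app}

We describe a configuration with $L_1=L_2=L_3=6$ and $J\ge24$, for which $J^2/(L_1L_2L_3)\ge8/3$.

Use quaternions to identify $SO(3)$ with $\RR\mathbb P^3$. Let $K_1,K_2,K_3$ be the groups of rotations about the three coordinate axes. These are the projective lines joining $1$ to $\mathbf i,\mathbf j,\mathbf k$, so they are not coplanar. Let $\Gamma$ be the rotation group of the cube $[-1,1]^3$, and put $\cL_i=\{gK_i:g\in\Gamma\}$.

Left multiplication is a projective transformation. Hence $gK_1,gK_2,gK_3$ are non-coplanar lines through $g$ for each of the $24$ elements $g\in\Gamma$. Since $|\Gamma\cap K_i|=4$, each $\cL_i$ has six lines. Passing to an affine chart that contains $\Gamma$ gives the required configuration in $\RR^3$.

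\end{document}
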